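# When isomorphism of models implies synonymy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Visser proved that two sequential theories are synonymous if they are bi-interpretable by one-dimensional, identity-preserving interpretations. We remove the assumption that the isomorphisms in the bi-interpretation are definable. In finite signatures it suffices that abstract isomorphisms exist for the models of size $\aleph_1$. The theories are then synonymous after naming finitely many elements, and synonymous outright if their models have no nontrivial definable automorphisms. The constants cannot be avoided in general, and $\aleph_1$ cannot be replaced by $\aleph_0$. A second, constant-free theorem contains the Friedman–Visser theorem in its full generality. The main theorems are proved in ZFC.

## 1. Introduction

### Conventions

Interpretations have no parameters. *Definable* allows parameters and *0-definable* does not. An interpretation $K:U\to V$ turns each model $\mathcal A$ of $V$ into a model $\mathcal A^K$ of $U$. We write $\mathcal A^{KJ}$ for $(\mathcal A^K)^J$. Call $K$ *plain* if it is one-dimensional and identity-preserving, so that the universe of $\mathcal A^K$ is a subset of that of $\mathcal A$.

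Two theories are *synonymous* if, with their signatures made disjoint, they have a common definitional extension. A *naming* of $V$ is a theory $V+\alpha(\bar c)$, where $\bar c$ is a finite tuple of new constants and $V\vdash\exists\bar x\,\alpha(\bar x)$.

A theory is *definably rigid* if none of its models has a nontrivial definable automorphism. By induction or foundation, this holds for PA, full second-order arithmetic, ZF, and all their extensions in the same language.

A theory is *sequential* if some formula $x\in y$ provably satisfies the axioms of empty set and adjunction. It is *conceptual* if the same holds when sets may be represented by tuples from a 0-definable domain [FV, §3].

A formula $x\,\varepsilon\,u$, where $u$ is a finite tuple, *codes finite sets* in a structure if every finite subset is the *extension* $\{a:a\,\varepsilon\,c\}$ of some $c$. Coding of *finite relations* is defined in the same way, for binary relations and a formula $\rho(x,y,u)$. Models of conceptual theories code finite sets. Models of sequential theories code finite relations, by sets of Kuratowski pairs.

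### What was known

The best previous result, to my knowledge, is the following.

**Theorem (Friedman–Visser [FV, §5]).** *Let $V$ be conceptual and let $K:U\to V$ and $J:V\to U$ be plain. Suppose there are uniformly 0-definable isomorphisms $\mathcal A\to\mathcal A^{KJ}$ for $\mathcal A\models V$ and $\mathcal B\to\mathcal B^{JK}$ for $\mathcal B\models U$. Then $U$ and $V$ are synonymous.*

We also use their Schröder–Bernstein theorem [FV, §4], in this form.

**(SB)** *If a conceptual theory has a uniformly 0-definable injection of its universe into a 0-definable class, then it has a uniformly 0-definable bijection onto that class.*

Identity preservation cannot be dropped [FV, §7]. Natural examples of this were found by Enayat and Łełyk [EL] and by Chen and Meadows [CM].

If the two isomorphisms are only required to exist in each model, the theories are called *iso-congruent* [FV, §2]. The Friedman–Visser proof does not apply to this weaker relation, because it feeds the definable isomorphism into (SB).

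### What is new

**Theorem 1.** *Let $U,V$ be sequential theories in finite signatures, and let $K:U\to V$ and $J:V\to U$ be plain. Suppose that for some regular uncountable cardinal $\lambda$,*
$$\mathcal A\cong\mathcal A^{KJ}\quad\text{and}\quad\mathcal B\cong\mathcal B^{JK}$$
*for all $\mathcal A\models V$ and $\mathcal B\models U$ of cardinality $\lambda$. Then:*

*(a) $U$ and $V$ have synonymous namings.*

*(b) If $U$ and $V$ are definably rigid, they are synonymous.*

Section 7 shows that the constants in (a), the uncountability of $\lambda$, the coding assumption on both theories, and identity preservation are all needed. The next theorem needs neither finite signatures nor constants.

**Theorem 2.** *Let $V$ be conceptual and $U$ arbitrary, in any signatures, and let $K:U\to V$ and $J:V\to U$ be plain. Suppose that:*

*(i) every $\mathcal A\models V$ has an isomorphism onto $\mathcal A^{KJ}$ that commutes with all automorphisms of $\mathcal A$;*

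*(ii) every $\mathcal B\models U$ is elementarily equivalent to $\mathcal B^{JK}$, and no nontrivial automorphism of $\mathcal B$ fixes $\mathcal B^J$ pointwise.*

*Then $U$ and $V$ are synonymous.*

Since 0-definable maps commute with automorphisms, the Friedman–Visser hypotheses imply (i) and (ii). So Theorem 2 contains their theorem.

Theorem 1 rests on a definability theorem that allows interpretations of any dimension, with quotients.

**Theorem 3.** *Let $T$ be a countable theory, and let $A,B$ be structures of the same finite signature interpreted in $T$. Suppose $A^M$ codes finite relations for every $M\models T$. Let $\lambda$ be regular and uncountable, and suppose $A^M\cong B^M$ for every $M\models T$ of cardinality $\lambda$. Then for some formula $\varphi$,*
$$T\vdash\exists\bar z\,\bigl(\varphi(\cdot,\cdot,\bar z)\text{ defines an isomorphism }A\to B\bigr).$$

In particular, every iso-congruence between sequential theories in finite signatures is witnessed by isomorphisms that are uniformly definable with parameters.

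### Sources of the method

Shelah [S1, S2] constructed, under set-theoretic hypotheses, models in which all isomorphisms between suitable definable structures are definable. Sections 2 and 3 are a self-contained version of his method of big types and indiscernibility on stationary sets. I claim no novelty for Proposition 7.

Mekler and Shelah [MS] obtained ZFC results for ordered fields, and partial ones for Boolean algebras. From them I take the plan of passing to an inner model and then extending a model of set theory by definable types. Their argument about branches underlies Lemma 9.

Shelah's later ZFC construction [S3] concerns theories of expansions of some $H(\chi)$, in cardinalities above the continuum, and defers the case of arbitrary theories. This matters here, since expanding $T$ to a set theory may create definable isomorphisms.

The new step is Section 4, which uses Ramsey ultrafilters and works for arbitrary $T$ in every regular uncountable cardinality. It is related to the familiar use of minimal types to build rigid models of arithmetic [KS].

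## 2. Two criteria for definability

In Sections 2 and 3, $T$ is complete and $|T|\ge\aleph_0$ is the size of its language. We work in a monster model $\mathfrak C$ of $T^{\rm eq}$. Let $A,B$ be infinite 0-definable structures of the same signature, in both of which $x\,\varepsilon\,u$ codes finite sets. The tuple $u$ ranges over $A$, and the corresponding tuple $v$ over $B$. Maps act on tuples coordinatewise.

Call a formula $\varphi(u,\bar w)$ with parameters *large* if the extensions of the tuples satisfying $\exists\bar w\,\varphi$ form a somewhere dense subset of the product space $2^{A^{\mathfrak C}}$. A set of formulas is large if all its finite conjunctions are large. Large sets are consistent, the empty set of formulas is large, and largeness is invariant under automorphisms.

**(L1)** *A large set over $E$ extends to a large complete type over any $E'\supseteq E$, in any larger set of variables.*

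This follows from Zorn's lemma, since the nowhere dense sets form an ideal.

**(L2)** *Suppose $\Sigma$ is large over $E$, the elements $a,a'$ of $A$ are distinct, and $a\notin\operatorname{acl}(E)$. Then $\Sigma\cup\{a\,\varepsilon\,u\not\leftrightarrow a'\,\varepsilon\,u\}$ is large.*

Indeed, the extensions given by a finite conjunction from $\Sigma$ are dense in the basic open set determined by some finite partial function $s:A\rightharpoonup2$. Since $a$ has infinitely many conjugates over $E$, we may conjugate $s$ so that $a\notin\operatorname{dom}s$. Now extend $s$ to give $a$ and $a'$ different values.

An isomorphism $f:A^M\to B^M$ is *$E$-invariant* if whether $f(a)=b$ depends only on $\operatorname{tp}(a,b/E)$.

**Lemma 4.** *Let $M$ be $|T|^+$-saturated, and let $E\subseteq M$ with $|E|\le|T|$. Every $E$-invariant isomorphism $f:A^M\to B^M$ is definable.*

*Proof.* We may assume $E\prec M$. Choose a large complete type $p(u)$ over $E$ and a realization $c$ in $M$. Put $q(u,v)=\operatorname{tp}(c,f(c)/E)$. By invariance and saturation, the realizations of $q$ in $M$ are exactly the pairs $(c',f(c'))$ with $c'\models p$. For $\theta\in q$ put
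$$R_\theta(x,y):\iff\forall u,v\,\bigl(\theta(u,v)\to(x\,\varepsilon\,u\leftrightarrow y\,\varepsilon\,v)\bigr).$$

By saturation, each $a\in A^M$ satisfies $R_\theta(a,f(a))$ for some $\theta\in q$. The domains of the $R_\theta$ thus form a directed cover of $A^M$. By saturation again, one $R_\theta$ has domain $A^M$.

If $a\notin E$ and $a'\ne a$, then by (L2) some realization of $p$ in $M$ separates $a$ from $a'$. So $R_\theta(a,f(a'))$ fails. Let $h(a)$ be the unique $b$ with $R_\theta(a,b)$, when there is a unique one. Then $h$ is a definable partial function, and outside $E$ it is defined and agrees with $f$. Its domain is cofinite, since every definable set contained in $E$ is finite.

Suppose $g=f^{-1}h$ moves infinitely many points. The graph joining each moved point $a$ to $g(a)$ has at most $n$ edges on any $n$ vertices. By Ramsey's theorem there is a countably infinite $Z\subseteq\operatorname{dom}h$ with $g[Z]\cap Z=\emptyset$. By saturation, some $d$ in $M$ has an extension containing $Z$ and missing $g[Z]$. The definable set
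$$\{a\in\operatorname{dom}h:\ a\,\varepsilon\,d\not\leftrightarrow h(a)\,\varepsilon\,f(d)\}$$
contains $Z$ and is contained in $E$, a contradiction. So $f$ differs from $h$ at only finitely many points, and is definable. ∎

**Lemma 5.** *Let $T$ be countable, $M$ be $\aleph_1$-saturated, and $E\subseteq M$ be countable. If an isomorphism $f:A^M\to B^M$ satisfies $f(a)\in\operatorname{acl}(Ea)$ for all $a$, then $f$ is definable.*

*Proof.* Consider pairs $(N,p)$, where $N\prec M$ is countable, contains $E$ and is closed under $f$, and $p(u)$ is a large complete type over $N$. Order them by inclusion. They are closed under unions of $\omega$-chains.

List as $\psi_n(u,v)$ the formulas over $E$ that have boundedly finitely many solutions $v$ for each $u$. For $c\models p$, let $k_n(N,p)$ be the number of $d$ such that
$$\psi_n(c,d)\quad\text{and}\quad a\,\varepsilon\,c\leftrightarrow f(a)\,\varepsilon\,d\ \text{ for all }a\in A^N.$$
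This finite number does not depend on $c$, and cannot increase when the pair is extended. Minimize $k_0,k_1,\dots$ in turn and take the union. We obtain a pair $(N,p)$ such that no extension lowers any $k_n$.

Realize $p$ by $c$ in $M$ and put $q=\operatorname{tp}(c,f(c)/N)$. Then $q$ is large and, by hypothesis, contains some $\psi_n$. For $a\in A^M$ and $b\in B^M$ put
$$q_{a,b}=q\cup\{a\,\varepsilon\,u\not\leftrightarrow b\,\varepsilon\,v\}.$$

No $q_{a,f(a)}$ is large. Otherwise extend it to a large complete type $q'$ over a countable $N'\prec M$ that contains $Na$ and is closed under $f$. Let $p'$ be its restriction to $u$, and let $(c',d')\models q'$. Then $d'$ is counted in $k_n(N,p)$ but not in $k_n(N',p')$, contradicting minimality.

Now let $a\notin N$ and $b=f(a')$ with $a'\neq a$. By (L2) and (L1), $q$ has a large complete extension over $Naa'b$ containing $a\,\varepsilon\,u\not\leftrightarrow a'\,\varepsilon\,u$. By the previous paragraph, this extension contains $a'\,\varepsilon\,u\leftrightarrow b\,\varepsilon\,v$. Hence $q_{a,b}$ is large.

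So for $a\notin N$ we have $f(a)=b$ exactly when $q_{a,b}$ is not large. As $N$ is closed under $f$, it follows that $f$ is $N$-invariant. Apply Lemma 4. ∎

## 3. A model with only definable isomorphisms, from diamond

Let $T$ be countable. Write $b\sim_E b'$ if $b,b'$ are the first two terms of an infinite $E$-indiscernible sequence. By compactness this is expressed by a directed set of formulas. Each says that $b,b'$ begin a $\Delta$-indiscernible sequence of length $m$, for some finite $m$ and some finite set $\Delta$ of formulas over $E$.

In particular, $b\sim_Eb'$ holds if and only if $b\sim_eb'$ for all finite $e\subseteq E$. If $Y$ is a set of variables, then $b\sim_{EY}b'$ denotes the corresponding partial type in $Y$.

**(L3)** *If $r(Y)$ is large over $E$ and $b\sim_Eb'$, then $r\cup\{b\sim_{EY}b'\}$ is large.*

To see this, let $(b_n)_{n<\omega}$ be $E$-indiscernible and begin with $b,b'$. Extend $r$ to a large complete type $r'$ over $E\cup\{b_n:n<\omega\}$. Let $\chi(x,x',Y)$ be one of the formulas expressing $x\sim_{EY}x'$. Ramsey's theorem, applied over a realization of $r'$, gives $k<l$ with $\chi(b_k,b_l,Y)\in r'$. An automorphism over $E$ sends $(b_k,b_l)$ to $(b,b')$. So $r\cup\{\chi(b,b',Y)\}$ is large, as required.

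A *promise* is a sequence $(b_i,b_i')_{i\in S}$ of pairs from $B$, whose domain $S$ is a stationary subset of $\omega_1$. A model $M$ containing these elements *keeps* the promise if, for each finite $e\subseteq M$, the set $\{i\in S:b_i\not\sim_eb_i'\}$ is nonstationary. This property passes to unions of elementary chains. Below, *almost disjoint* means having countable intersection.

**Lemma 6 (CH).** *Let $|M|\le\aleph_1$. Suppose $M$ keeps a family of at most $\aleph_1$ promises with pairwise almost disjoint domains. Then some saturated $M'\succ M$ of size $\aleph_1$ keeps them all.*

*Suppose also that $M$ is $\aleph_1$-saturated, that $f:A^M\to B^M$ is an undefinable isomorphism, and that $S$ is stationary and almost disjoint from all the given domains. Then we can arrange that $M'$ keeps a further promise $(f(a_i),f(a_i'))_{i\in S}$ and contains a tuple $c$ with*
$$a_i\,\varepsilon\,c\not\leftrightarrow a_i'\,\varepsilon\,c\qquad\text{for all }i\in S.$$

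*Proof.* For the first assertion alone, take $S=\emptyset$. List $S$ and the given domains in order type at most $\omega_1$, with $S$ first. Remove from each its intersection with the earlier ones. Each loses only countably many points, so we may assume that they are disjoint.

We build a continuous increasing sequence $(E_i,Y_i,r_i)_{i<\omega_1}$. Here $E_i\prec M$ is countable, $Y_i$ is a countable set of variables including $u$, and $r_i(Y_i)$ is a large complete type over $E_i$. At step $i$ we enlarge $r_i$ as follows.

*Old promises.* If $i$ belongs to the domain of a given promise and its pair satisfies $b_i\sim_{E_i}b_i'$, add $b_i\sim_{E_iY_i}b_i'$. This preserves largeness by (L3).

*The new promise.* Suppose $i\in S$. Apply Lemma 5 to the undefinable isomorphism $f^{-1}$ and the countable set $E_i\cup f^{-1}[B^{E_i}]$. It gives $b=f(a)$ with $b\notin E_i$ and $a\notin\operatorname{acl}(E_ib)$.

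Since $b$ is not algebraic over $E_i$, there is $b'\ne b$ with $b\sim_{E_i}b'$. Some conjugate of $a$ over $E_ib$ lies outside $\operatorname{acl}(E_ibb')$. After conjugating $b'$ over $E_ib$, we may therefore assume $a\notin\operatorname{acl}(E_ibb')$. By saturation we may take $b'\in M$. Put $a_i=a$ and $a_i'=f^{-1}(b')$, and add
$$b\sim_{E_iY_i}b'\qquad\text{and}\qquad a_i\,\varepsilon\,u\not\leftrightarrow a_i'\,\varepsilon\,u.$$
This preserves largeness by (L3) followed by (L2).

*Saturation.* A bookkeeping procedure supplies some $j\le i$ and a complete type $s(Y_j,w)$ over $E_j$ extending $r_j$. Add $s$, using a fresh variable $w$. Largeness is preserved because $\exists w\,\varphi\in r_j$ for all $\varphi\in s$. By CH, every such type can be treated at some step.

Finally, choose a countable $E_{i+1}\prec M$ containing $E_i$, all parameters just used, and the $i$th element in a fixed enumeration of $M$. Use (L1) to obtain $r_{i+1}$.

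Realize $\bigcup_i r_i$. Let $M'$ consist of $M$ and the values of the variables, and let $c$ be the value of $u$. Every 1-type over a countable subset of $M'$ is realized in $M'$. So $M'$ is a saturated elementary extension of $M$ of size $\aleph_1$.

For an old promise, $b_i\sim_{E_i}b_i'$ holds outside a nonstationary set. Otherwise Fodor's lemma would give a single finite $e\subseteq M$ for which $b_i\not\sim_eb_i'$ stationarily often. Every finite subset of $M'$ is eventually contained in $E_i$ together with the values of $Y_i$. Hence $M'$ keeps the old promises and the new one. ∎

**Proposition 7.** *Assume $\diamondsuit_{\omega_1}$ and $\diamondsuit(\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\})$. Then $T$ has a model $M$ in which every isomorphism $A^M\to B^M$ is definable.*

*Proof.* The first diamond gives CH. It also gives pairwise almost disjoint stationary sets $S_\delta\subseteq\omega_1$ for $\delta<\omega_2$: take the sets of stages at which $\aleph_2$ distinct subsets of $\omega_1$ are guessed correctly.

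Using Lemma 6, build a continuous elementary chain $(M_\delta)_{\delta<\omega_2}$ of models of size $\aleph_1$, whose universes we identify with ordinals. Successor models are saturated, and every promise, once made, is kept. If $\operatorname{cf}\delta=\omega_1$, then $M_\delta$ is saturated. If at such a stage the second diamond guesses an undefinable isomorphism $A^{M_\delta}\to B^{M_\delta}$, apply the second part of Lemma 6 to it, with $S=S_\delta$. Let $M$ be the union.

Suppose $F:A^M\to B^M$ is an undefinable isomorphism. For some $\delta$ of cofinality $\omega_1$, the restriction $f$ of $F$ to $M_\delta$ is guessed correctly and $(M_\delta,f)\prec(M,F)$. By elementarity $f$ is an undefinable isomorphism, so it was treated at stage $\delta$.

For the resulting $c$, the finite tuple $F(c)$ separates $f(a_i)$ from $f(a_i')$ for every $i\in S_\delta$. Thus $f(a_i)\not\sim_{F(c)}f(a_i')$ for all these $i$. This contradicts the fact that $M$ keeps the promise. ∎

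## 4. Transfer to every regular uncountable cardinal

For $r\subseteq\omega$, the inner model $L[r]$ satisfies ZFC, CH and both diamonds of Proposition 7. This is the standard relativization of Jensen's theorem [J].

A nonprincipal ultrafilter on $\omega$ is *Ramsey* if every function $\omega\to\omega$ agrees, on some set in the ultrafilter, with a constant or with a permutation. Two ultrafilters are *isomorphic* if a permutation carries one to the other. Under CH there are $2^{\aleph_1}$ Ramsey ultrafilters [CN], and hence infinitely many isomorphism classes of them.

**Proposition 8.** *Let $N\in L[r]$ be a structure in a countable signature that interprets structures $A,B$ of the same finite signature. Suppose $A^N$ codes finite relations and is infinite, and $L[r]$ contains no isomorphism $A^N\to B^N$. Then for every regular uncountable $\lambda$ there is $N^*\equiv N$ of cardinality $\lambda$ with $A^{N^*}\not\cong B^{N^*}$.*

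The rest of this section proves the proposition.

### The construction

In $L[r]$ choose:

- a level $Z$ of the cumulative hierarchy, of limit height, containing $N$, $A^N$, $B^N$ and $\omega$;
- an ultrafilter $D$ on the set of finite subsets of $Z$ that contains $\{s:z\in s\}$ for every $z\in Z$;
- a sequence $(D_n)_{n<\omega}$ of pairwise nonisomorphic Ramsey ultrafilters.

Now work in the real universe. Let $H_0$ be a countable elementary submodel of $H(\chi)^{L[r]}$ containing these objects and $N$, where $\chi$ is a sufficiently large regular cardinal of $L[r]$.

For an ultrafilter belonging to any elementary extension of $H_0$, we can form the ultrapower using only the functions of that model. Separation, collection and choice give Łoś's theorem, so this ultrapower is again an elementary extension.

Build a continuous elementary chain $(H_\alpha)_{\alpha<\lambda}$ in which $H_{\alpha+1}$ is such an ultrapower of $H_\alpha$. The ultrafilter is either $D$ or some $D_n$, where $n$ is a possibly nonstandard natural number of $H_\alpha$. Then $|H_\alpha|<\lambda$.

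We arrange that $D$, and $D_n$ for every $n$ that ever appears, are each used stationarily often. To do so, partition $\lambda$ into $\lambda$ stationary sets and reserve one for $D$. Whenever a number $n$ appears, assign it an unused set and use $D_n$ at the later stages in that set. At all other stages use $D$.

Let $H^*$ be the union of the chain, and let $\omega^*$ be its set of natural numbers. We identify an element of $H^*$ with the set of its members in the sense of $H^*$. Such sets, relations and functions are *internal*. Those that are finite in the sense of $H^*$ are *pseudofinite*. We write $\mathcal P(X)$ for the internal power set.

The chain has three basic properties.

**(P1)** *If $X\in H_\alpha$ and $Y\in H^*$, then some $Y'\in H_\alpha$ has the same members in $H_\alpha$ as $X\cap Y$.*

Argue by induction on the stage at which $Y$ appears. Suppose $Y=[g]$ in the ultrapower of $H_\beta$ by $W$, where $\beta\geq\alpha$. Replace $Y$ by the set $\{x\in X:\{i:x\in g(i)\}\in W\}$, which belongs to $H_\beta$.

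**(P2)** *The natural numbers of $H_\alpha$ form an initial segment of $\omega^*$.*

This holds because, in each $H_\beta$, a function with finite range is constant on a set in any given ultrafilter.

**(P3)** *For each $\alpha$, some pseudofinite set contains all members of $Z$ that lie in $H_\alpha$.*

Take $[\mathrm{id}]$ at a later stage where $D$ is used.

### Recognizing internal sets

**Lemma 9.** *Let $C$ be any subset of an internal set $X$. Suppose that for each $\alpha$, some internal set has the same members in $H_\alpha$ as $C$. Then $C$ is internal.*

*Proof.* Since $\lambda$ is regular and uncountable, there is $\delta$ with $X\in H_\delta$ and $(H_\delta,C\cap H_\delta)\prec(H^*,C)$. By the hypothesis and (P1), some $Y\in H_\delta$ has the same members in $H_\delta$ as $C$. By elementarity, $C=Y$. ∎

Let $X,Y\in Z$ be internally infinite. Call a possibly external bijection $G:X\to Y$ *good* if $G$ and $G^{-1}$ send internal binary relations to internal binary relations. A good bijection also preserves internal subsets, by considering diagonals. It preserves pseudofiniteness, since it preserves internal injections of a set into a proper subset.

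**Lemma 10.**

*(a) If $G$ and $G^{-1}$ send pseudofinite binary relations to internal relations, then $G$ is good.*

*(b) If $G$ is good, so is the induced bijection $\mathcal P(X)\to\mathcal P(Y)$.*

*Proof.* (a) Let $R\subseteq X^2$ be internal, and fix $\alpha$. Choose $\beta$ such that $H_\beta$ contains the $G$-preimages of all members of $Y$ in $H_\alpha$. By (P3), some pseudofinite $s\subseteq R$ contains all members of $R$ in $H_\beta$. Then $G[s]$ is internal and has the same members in $H_\alpha$ as $G[R]$. By Lemma 9, $G[R]$ is internal. The argument for $G^{-1}$ is the same.

(b) Write $R_x=\{x':(x,x')\in R\}$. Since $X$ is internally infinite, every pseudofinite binary relation on $\mathcal P(X)$ has the form $\{(R_x,R'_x):x\in s\}$, with $R,R'\subseteq X^2$ and $s\subseteq X$ internal. Its image is
$$\{(G[R]_y,\,G[R']_y):y\in G[s]\},$$
which is internal. The same holds for the inverse. Apply (a). ∎

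The next lemma is the key step. The stationary sets force a good automorphism of the numbers to respect the isomorphism class of each $D_n$, and that class determines $n$.

**Lemma 11.** *Every good order automorphism $\sigma$ of $\omega^*$ is internal.*

*Proof.* By Lemma 10(b), the set $\sigma(D_n)=\{\sigma[X]:X\in D_n\}$ is internal for each $n\in\omega^*$. We first show that it is internally isomorphic to $D_n$.

Fix $n$. There is a club of $\delta$ such that $H_\delta$ contains $n$ and $\sigma(D_n)$, and is closed under the actions of $\sigma^{\pm1}$ on numbers, internal sets of numbers, and internal binary relations on numbers. Choose such a $\delta$ at which $D_n$ is used, and let $t=[\mathrm{id}]\in H_{\delta+1}$.

Since $D_n$ is Ramsey in $H_\delta$, every number in $H_{\delta+1}\setminus H_\delta$ is $g(t)$ for some permutation $g\in H_\delta$. By closure, neither $\sigma(t)$ nor $\sigma^{-1}(t)$ lies in $H_\delta$.

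We claim that $\sigma(t)\in H_{\delta+1}$. If $\sigma(t)\le t$, this follows from (P2). Otherwise $\sigma^{-1}(t)<t$. By (P2), we then have $\sigma^{-1}(t)=g(t)$ for a permutation $g\in H_\delta$. Hence
$$\sigma(t)=(\sigma g^{-1}\sigma^{-1})(t).$$
The function $\sigma g^{-1}\sigma^{-1}$ belongs to $H_\delta$ by closure, which proves the claim.

So $\sigma(t)=k(t)$ for some permutation $k\in H_\delta$. For every set of numbers $X\in H_\delta$,
$$X\in\sigma(D_n)\iff\sigma^{-1}[X]\in D_n\iff t\in\sigma^{-1}[X]\iff k(t)\in X\iff X\in k(D_n).$$
Both $\sigma(D_n)$ and $k(D_n)$ belong to $H_\delta$, so they are equal by elementarity. Thus $\sigma(D_n)$ is internally isomorphic to $D_n$.

Now apply Lemma 10(b) to the internal relation $\{(\{n\},X):n\in\omega^*,\ X\in D_n\}$. Its image gives an internal sequence $(D'_m)_{m\in\omega^*}$ with $D'_{\sigma(n)}=\sigma(D_n)$. Since the $D_n$ are pairwise nonisomorphic in $H^*$,
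$$\sigma(n)=m\iff H^*\models D_n\cong D'_m .$$
So $\sigma$ is internal. ∎

### Proof of Proposition 8

Let $N^*$ be the structure $N$ as computed in $H^*$, viewed externally. Then $N^*\equiv N$. New natural numbers appear at cofinally many stages, so $|\omega^*|=|H^*|=\lambda$. Since $N$ is infinite, $|N^*|=\lambda$. The structures $A^*=A^{N^*}$ and $B^*=B^{N^*}$ are canonically identified with the internal structures $A^N$ and $B^N$ of $H^*$.

Suppose $F:A^*\to B^*$ is an isomorphism. Let $\rho$ code finite relations in $A^N$. Since $A^N\equiv A^*\cong B^*\equiv B^N$, it does so in $B^N$ too. By elementarity, each pseudofinite binary relation on $A^*$ is defined by some $\rho(x,y,c)$. Its image is defined in $B^*$ by $\rho(x,y,F(c))$, and so is internal. The same holds for $F^{-1}$. By Lemma 10(a), $F$ is good.

Let $s\subseteq A^*$ be pseudofinite. Choose an internal injection $j:\omega^*\to A^*$ whose range includes $s$, and order this range by means of $j$. As $F$ is good, it sends this order to an internal linear order that is internally infinite and in which each element has pseudofinitely many predecessors. That order has an internal increasing enumeration $j':\omega^*\to B^*$.

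The map $j'^{-1}Fj$ is a good order automorphism of $\omega^*$. It is internal by Lemma 11. Hence $F{\restriction}s$ is internal.

Given $\alpha$, use (P3) to choose $s$ containing all elements of $A^*$ in $H_\alpha$. Then the graphs of $F$ and $F{\restriction}s$ have the same members in $H_\alpha$. By Lemma 9, $F$ is internal.

Since the signature is finite, $H^*$ satisfies "$A^N\cong B^N$". So does $H(\chi)^{L[r]}$, contrary to the hypothesis. ∎

## 5. Proof of Theorem 3

For a formula $\varphi$, let $\iota_\varphi$ be the sentence saying that $\varphi$ defines an isomorphism $A\to B$ for some parameters. This is first-order because the signature of $A$ and $B$ is finite.

Suppose the conclusion fails. Finitely many formulas can be combined by cases, so $T$ proves no finite disjunction of sentences $\iota_\varphi$. By compactness, some completion $T'$ of $T$ contains every $\neg\iota_\varphi$.

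If $T'$ has only finite models, the cardinality hypothesis says nothing about it. We therefore read Theorem 3 with the standing convention that **a structure coding finite relations is infinite**. This is automatic for models of sequential theories, which are the only case used below.

Let $r\subseteq\omega$ code $T'$. In $L[r]$, $T'$ is still complete and consistent. It has a real model of size $\lambda$, in which $A\cong B$. So $T'$ proves that one formula $\rho$ codes finite relations in both $A$ and $B$, and then $\rho(x,x,u)$ codes finite sets in both.

Apply Proposition 7 inside $L[r]$. It gives $N\models T'$ such that every isomorphism $A^N\to B^N$ in $L[r]$ is definable. By the choice of $T'$, there is no such isomorphism. Proposition 8 now gives a model of $T$ of cardinality $\lambda$ in which $A\not\cong B$. This is a contradiction. ∎

## 6. Synonymy

We use the following elementary criterion. Let $V^+$ be a definitional extension of $V$ by the symbols of $U$. Suppose its consequences in the language of $U$ are exactly the theorems of $U$, and every symbol of $V$ is explicitly definable in $V^+$ from the symbols of $U$. Then $V^+$ is also a definitional extension of $U$, so $U$ and $V$ are synonymous.

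### Proof of Theorem 1

Apply Theorem 3 to $V$ and to $U$. We obtain formulas $F_p$ and $G_q$, with finite parameter tuples $p,q$, such that:

- in every $\mathcal A\models V$, some $F_p$ is an isomorphism $\mathcal A\to\mathcal A^{KJ}$;
- in every $\mathcal B\models U$, some $G_q$ is an isomorphism $\mathcal B\to\mathcal B^{JK}$.

**Part (b).** Any two such isomorphisms $F_p$ differ by a definable automorphism of $\mathcal A$, so they are equal. Quantifying over $p$ gives a uniformly 0-definable isomorphism. The same holds for $G_q$. The Friedman–Visser theorem now applies.

**Part (a).** For $\mathcal A\models V$, write $\mathcal B=\mathcal A^K$ and let $B$ be its universe. Let $\alpha(p,q)$ say that:

- $F_p$ is an isomorphism $\mathcal A\to\mathcal A^{KJ}$;
- $q$ lies in $B$;
- $G_q$, computed in $\mathcal B$, is an isomorphism $\mathcal B\to\mathcal B^{JK}$.

Treating $p,q$ as constants, $V'=V+\alpha(p,q)$ is a naming of $V$. Extend the two constructions to structures with constants by
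$$(\mathcal A,p,q)^{K'}=(\mathcal A^K,\ q,\ F_p(p),\ F_p(q)),\qquad(\mathcal B,d_0,d_1,d_2)^{J'}=(\mathcal B^J,d_1,d_2).$$
The second is defined when $d_1,d_2$ lie in $\mathcal B^J$. For $\mathcal A'=(\mathcal A,p,q)\models V'$, the map $F_p$ is an isomorphism $\mathcal A'\to\mathcal A'^{K'J'}$.

*Claim.* Every relation $X$ on $B$ that is 0-definable in $\mathcal A'$ is 0-definable in $\mathcal A'^{K'}$. The new formula depends only on the old one.

The range of $G_q$ is contained in that of $F_p$. The relation $F_p^{-1}G_q[X]$ is 0-definable in $\mathcal A'$, say by $\psi$. So $\psi$ defines $G_q[X]$ in $\mathcal A'^{K'J'}$. Hence $X$ is defined in $\mathcal A'^{K'}$ by $\psi^{J'}(G_q(\bar x))$. This proves the claim.

The restriction $F_p{\restriction}B$ is a relation on $B$, and it is an isomorphism $\mathcal A'^{K'}\to\mathcal A'^{K'J'K'}$. By the claim, a fixed formula $\eta$ defines it in $\mathcal A'^{K'}$. Let $\beta$ say of $\mathcal B'=(\mathcal B,d_0,d_1,d_2)$ that:

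- $d_1,d_2$ lie in $\mathcal B^J$;
- $\mathcal B'^{J'}\models\alpha$;
- $\eta$ defines an isomorphism $\mathcal B'\to\mathcal B'^{J'K'}$.

Up to isomorphism, the models of $U'=U+\beta$ are exactly the structures $\mathcal A'^{K'}$ with $\mathcal A'\models V'$. Every model of $U$ is isomorphic to some $\mathcal A^K$, so it expands to a model of $U'$. Thus $U'$ is a naming of $U$.

In $V'$, the map $F_p$ is a 0-definable injection of the universe into $B$. By (SB), there is a uniformly 0-definable bijection $h$ of the universe onto $B$. Pull the structure $\mathcal A'^{K'}$ back along $h$. This gives a definitional extension $V^+$ of $V'$ whose consequences in the language of $U'$ are exactly the theorems of $U'$.

For each symbol $R$ of $V'$, with functions and constants read as relations, apply the claim to $h[R]$. It shows that $R$ is explicitly definable in $V^+$ from the symbols of $U'$. So $U'$ and $V'$ are synonymous. ∎

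### Proof of Theorem 2

For each completion of $V$, choose a model $\mathcal A$ that is $|V|^+$-saturated and strongly $\omega$-homogeneous. The isomorphism $F:\mathcal A\to\mathcal A^{KJ}$ given by (i) is $\emptyset$-invariant. It is definable by Lemma 4, or trivially if $\mathcal A$ is finite. In such a model, an invariant definable relation is 0-definable.

So each completion of $V$ has a 0-definable injection of the universe into the domain of $K$. Being such an injection is expressed by one sentence. Compactness and definition by cases give a single formula that works throughout $V$.

By (SB), we may replace $K$ by a 0-definably isomorphic plain interpretation whose domain is the whole universe. Conditions (i) and (ii) are preserved.

Next, every automorphism $\tau$ of $\mathcal A^K$ is an automorphism of $\mathcal A$, for any $\mathcal A\models V$. To see this, take $F$ as in (i). Since $\tau$ restricts to an automorphism of $\mathcal A^{KJ}$, the map $\sigma=F^{-1}\tau F$ is an automorphism of $\mathcal A$. By (i),
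$$\sigma F=F\sigma=\tau F.$$
So $\sigma^{-1}\tau$ is an automorphism of $\mathcal A^K$ that fixes $\mathcal A^{KJ}$ pointwise. By (ii), $\tau=\sigma$.

Now suppose $\mathcal A_0,\mathcal A_1\models V$ and $\mathcal A_0^K=\mathcal A_1^K$. Then
$$\mathcal A_0\cong\mathcal A_0^{KJ}=\mathcal A_1^{KJ}\cong\mathcal A_1.$$
Any isomorphism $\mathcal A_0\to\mathcal A_1$ is an automorphism of $\mathcal A_0^K$, and hence of $\mathcal A_0$. Therefore $\mathcal A_0=\mathcal A_1$.

Let $V^+$ be the definitional extension of $V$ given by $K$. By Beth's theorem, the symbols of $V$ are explicitly definable in $V^+$ from those of $U$. Every $\mathcal B\models U$ is elementarily equivalent to $(\mathcal B^J)^K$, so the consequences of $V^+$ in the language of $U$ are exactly the theorems of $U$. Thus $U$ and $V$ are synonymous. ∎

## 7. Sharpness of Theorem 1

Let $\mathrm{HF}(X)$ be the structure of hereditarily finite sets over a set $X$ of atoms, with membership and a predicate for atoms. Its theory is sequential.

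Put $V=\operatorname{Th}(\mathrm{HF}(\emptyset))$. This theory is definably rigid and has a 0-definable linear order. In particular, no model of $V$ has an automorphism of order two. The same is then true of any theory synonymous with a naming of $V$.

For $X=2$ or $X=\omega$, regarded as a set of atoms, put $U_X=\operatorname{Th}(\mathrm{HF}(X))$. Let $J$ pick out the pure sets. Let $K$ code the atom $n$ by $(0,n)$, and a set by $(1,s)$, where $s$ is the set of codes of its members. Both interpretations are plain. Recursion on membership defines an isomorphism $\mathcal A\to\mathcal A^{KJ}$ in every model of $V$.

**The constants are needed.** Take $U=U_2$. With one atom as a parameter, recursion defines an isomorphism $\mathcal B\to\mathcal B^{JK}$ in every model of $U$. So the hypotheses of Theorem 1 hold. But exchanging the two atoms is an automorphism of order two, so $U$ is not synonymous with $V$. This also shows that rigidity of just one theory does not suffice in (b).

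**Countable models do not suffice.** Take $U=U_\omega$, and let $\mathcal B\models U$ be countable. Choose an $\omega$-chain of internally finite injective sequences of atoms, each extending the previous one. Arrange that their lengths are cofinal in the numbers of $\mathcal B$, and that the support of each element is eventually included in their ranges.

By internal recursion, each sequence $s$ induces an isomorphism from the elements supported by its range onto the codes supported by its domain. These maps cohere, and their union is an isomorphism $\mathcal B\to\mathcal B^{JK}$. So the hypothesis holds with $\lambda=\aleph_0$.

However, any finitely many elements of $\mathrm{HF}(\omega)$ are fixed by some transposition of atoms. Hence $U$ and $V$ have no synonymous namings.

**Both theories need coding.** Let $U$ be the theory of $\mathrm{HF}(\emptyset)$ together with a disjoint set $P$ and a two-to-one map from $P$ onto $\mathrm{HF}(\emptyset)$. Forgetting $P$, and defining a copy of this structure on $3\times\mathrm{HF}(\emptyset)$, are plain interpretations.

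Every model of $U$ is determined up to isomorphism by its $V$-part. So the isomorphism hypothesis holds in all cardinalities. But after naming finitely many elements, one can still exchange the two points of some fibre. Hence no namings are synonymous.

**Identity preservation is needed.** The example of [FV, §7] consists of two bi-interpretable sequential theories in finite signatures. Only one of the interpretations fails to preserve identity, and the theories are not synonymous even when parameters are allowed.

I do not know whether Theorem 1 extends to infinite signatures, or to pairs of merely conceptual theories.
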